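\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sys}{\mathrm{S}}
\newcommand{\env}{\mathrm{E}}
\newcommand{\nS}{n_\sys}
\newcommand{\nE}{n_\env}
\newcommand{\Proc}{\mathbb{P}}
\newcommand{\dw}{\mathfrak{w}}
\newcommand{\du}{\mathfrak{u}}
\newcommand{\strat}{\mathcal{S}}
\newcommand{\game}{\mathfrak{G}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\down}{{\downarrow}}

\title{Synthesis for monadic second-order logic\\ with class order on data words}
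\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grange and Lehaut proved that parameterized synthesis on data words is decidable for prefix first-order logic, and conjectured the same for the full first-order logic $\FO[\lesssim]$ of the order within each process.
We prove this conjecture.
Decidability extends to monadic second-order logic, to any given number of shared processes, and to every way of quantifying the numbers of System and Environment processes.
The proof yields cutoffs that are quadratic in the number of processes of the opponent, which is optimal.
In contrast, requiring both players to have the same number of processes makes the problem undecidable, already with two variables and no order.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many distributed programs are written before anyone knows how many processes will run them.
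A method for deriving such programs from specifications has to treat that number as a parameter.
For a fixed finite alphabet, the task is Church's \emph{reactive synthesis} problem~\cite{Church}.
B\"uchi and Landweber~\cite{BL} solved it as a game in which System tries to enforce the specification against a hostile Environment.
With a varying number of processes, executions are naturally described by \emph{data words}~\cite{BMSSD}, in which each action carries the name of the process that performs it.

B\'erard, Bollig, Lehaut and Sznajder~\cite{BBLS} initiated the study of synthesis from first-order specifications in this setting.
Their logic $\FO[\sim]$ can test whether two actions belong to the same process.
They showed that synthesis is decidable if Environment has access to a fixed number of processes, and undecidable if the two players share an unbounded number of them.
Grange and Lehaut~\cite{GL23} then considered partitioned processes, with $\nS$ owned by System and $\nE$ by Environment, and asked whether System wins for some pair $(\nS,\nE)$.
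This is decidable for $\FO[\sim]$.
It becomes undecidable, even with two variables, if the logic can compare the dates of actions of different processes.

Between the two lies the logic $\FO[\lesssim]$, which sees the order of actions within each process only.
In~\cite{GL24}, Grange and Lehaut proved decidability for its \emph{prefix} fragment, where the first position quantified in a process bounds all those quantified in it afterwards.
To our knowledge, this is the largest fragment for which decidability was known.
It cannot say that every request is eventually granted.
The restriction is essential to their proof, because it ensures that the type of a process changes only a bounded number of times.
They conjectured that decidability holds for all of $\FO[\lesssim]$.

We prove this conjecture, and strengthen it in three ways (Theorem~\ref{th:main}).
The specification may be written in monadic second-order logic $\MSO[\lesssim]$.
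The players may also share any given number of processes, whereas an unbounded number is ruled out by~\cite{BBLS}.
Finally, $\nS$ and $\nE$ may be quantified existentially or universally, in either order.
For instance, one can decide whether every number of Environment processes can be handled by some number of System processes.

These results follow from a description of the winning pairs (Theorem~\ref{th:cutoff}).
For large $\nS$ and $\nE$, either one player always wins, or each player wins as soon as it has quadratically more processes than the other.
For comparison, the bound on $\nS$ obtained in~\cite{GL24} for the prefix fragment is exponential in $\nE$.
We show that the exponent $2$ cannot be lowered (Proposition~\ref{prop:quadratic}).
We also show that the region between the two quadratic bounds is a real obstacle: it is undecidable whether System wins for some pair with $\nS=\nE$ (Theorem~\ref{th:diagonal}).

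Several ingredients come from earlier work.
The view of processes as tokens is from~\cite{BBLS,GL23,GL24}, and the pigeonhole argument that hides surplus tokens in a crowd is from~\cite{GL23,GL24}.
Ordering the loops of an automaton both by reachability and by inclusion goes back to Wagner~\cite{Wagner}; see Selivanov~\cite{Selivanov} for automata with more than two outcomes.
We use the round-robin strategies of McNaughton~\cite{McN93} and Zielonka~\cite{Zielonka}, and vectors with infinite entries in the manner of Karp and Miller~\cite{KM}.
What we add is a reduction, uniform in $(\nS,\nE)$, to a game of finite duration in which tokens descend along these two orders in turn, together with an analysis of that game through two finite B\"uchi games.

Section~\ref{sec:logic} introduces the logic, and Section~\ref{sec:games} reduces synthesis to token games.
Section~\ref{sec:cutoff} proves decidability.
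Section~\ref{sec:limits} contains the two negative results, and Section~\ref{sec:conclusion} concludes.

\section{Monadic second-order logic with class order}\label{sec:logic}

\subsection{Data words and preliminaries}

We write $\sys$ for System and $\env$ for Environment.
Let $\Sigma=\Sigma_\sys\uplus\Sigma_\env$ be a finite alphabet.
There are three \emph{kinds} of processes, forming disjoint finite sets $\Proc_\sys$, $\Proc_\env$ and $\Proc_{\sys\env}$ of sizes $\nS$, $\nE$ and $m$.
Processes of the first two kinds are \emph{private}, and those of the third are \emph{shared}.
An \emph{action} of player $X$ is a pair in $\Sigma_X\times(\Proc_X\cup\Proc_{\sys\env})$.
It is private or shared according to its process.
A \emph{data word} is a finite or infinite sequence of actions.

As a logical structure, a data word has one element for each process and one for each position.
Unary predicates give the kind of each process and the letter of each position.
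The equivalence relation $\sim$ groups each process with the positions where it acts.
We write $x\lesssim y$ when $x$ and $y$ are positions, $x\sim y$, and $x$ comes before $y$.
The \emph{class} of a process is the substructure on its $\sim$-class.
We identify it with the kind of the process and the word of letters played on it.

\subsection{The logic $\MSO[\lesssim]$}

We denote by $\MSO[\lesssim]$ monadic second-order logic over the unary predicates, $\sim$ and $\lesssim$, and by $\FO[\lesssim]$ its first-order fragment.
The logic $\FO^2[\sim]$ is the fragment of $\FO[\lesssim]$ that uses two variable names and avoids $\lesssim$.
Two data words in which every process has the same class are isomorphic, so they satisfy the same sentences.

\begin{example}\label{ex:main}
Let $\Sigma_\env=\{s,a,b\}$, $\Sigma_\sys=\{a',b',z\}$ and $m=0$.
The \emph{signal is on} if some Environment class contains exactly one $s$.
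A System process is \emph{active} if its class is nonempty and contains no $z$.
A process is \emph{calm} if it plays $b$ or $b'$ infinitely often, and $a$ or $a'$ only finitely often.
There is an $\FO[\lesssim]$ sentence $\varphi_{\mathrm{sq}}$ that states the following.
\begin{itemize}
\item If the signal is off, then no System process is active.
\item If the signal is on, then some Environment process is calm if and only if some active System process is calm.
\end{itemize}
We shall see that System needs $\Theta(\nE^2)$ processes to enforce $\varphi_{\mathrm{sq}}$.
\end{example}

A sentence can only count classes up to a threshold.
This is a standard instance of the composition method~\cite{Shelah}, and we include the short proof.
To count \emph{up to $k$} means to replace a number $j$ by $\min(j,k)$.

\begin{lemma}\label{lem:threshold}
Given an $\MSO[\lesssim]$ sentence $\varphi$, one can compute $k\geq1$ and sentences $\psi_1,\dots,\psi_s$, exactly one of which holds in any class, such that the truth of $\varphi$ is effectively determined by the numbers, up to $k$, of classes satisfying each $\psi_i$.
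\end{lemma}

\begin{proof}
Replacing elements by singletons, we may assume that all variables are set variables.
The atoms then say that a set is included in another set or in a unary predicate, or that some element of a set is related by $\sim$ (or by $\lesssim$) to some element of another set.
We prove the statement by induction for formulas with free variables, which are interpreted in a class by restriction.
Each atom says that all classes, or that some class, satisfy this same atom.
Boolean connectives are handled by taking a common refinement.

Suppose that $k,\psi_1,\dots,\psi_s$ work for $\varphi$, and consider $\exists\mathsf X\,\varphi$.
For $I\subseteq\{1,\dots,s\}$, let $\theta_I$ say that $\exists\mathsf X\,\psi_i$ holds exactly for $i\in I$.
The set $\mathsf X$ is chosen independently in each class.
Hence $\exists\mathsf X\,\varphi$ holds if and only if each class can be given an index from its set $I$ so that the resulting counts make $\varphi$ true.

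If at least $ks$ classes satisfy $\theta_I$, then some index is given to at least $k$ of them, and a further such class can receive this index.
If more than $ks$ classes satisfy $\theta_I$, then some index is given to more than $k$ of them, and one of these can be deleted.
Neither operation changes the counts up to $k$.
So the answer depends only on the numbers, up to $ks$, of classes satisfying each $\theta_I$, and it is found by trying all assignments of indices.
\end{proof}

\subsection{Loops and their two orders}

A \emph{loop} of a finite directed multigraph is a nonempty strongly connected subgraph.
A single vertex without edges counts as a loop.
The maximal loops are the strongly connected \emph{components}.
We use two partial orders on loops:
\begin{itemize}
\item $p'\leq_1p$ if $p'=p$, or if both are components and $p'$ is reachable from $p$;
\item $p'\leq_2p$ if $p'$ is a subgraph of $p$.
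\end{itemize}
The \emph{limit} of an infinite path is the loop formed by the vertices and edges that it visits infinitely often.
The limit of a finite path is its last vertex, without edges.

\begin{corollary}\label{cor:automaton}
Given $\varphi$, one can compute $k\geq1$ and a complete deterministic automaton $\mathcal A$ over $\Sigma$ with the following property.
The truth of $\varphi$ is effectively determined by giving, for each kind and each loop $p$ of $\mathcal A$, the number up to $k$ of processes of that kind whose class labels a path with limit $p$ from the initial state.
\end{corollary}

\begin{proof}
For a fixed kind, each $\psi_i$ is an MSO property of finite and infinite words.
Such a property is effectively recognized by a deterministic finite automaton on finite words, and by a deterministic Muller automaton on infinite words~\cite{Buchi60,Buchi62,McN66}.
Let $\mathcal A$ be the product of all these automata.
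\end{proof}

\section{Synthesis and token games}\label{sec:games}

Fix a sentence $\varphi$ and a number $m$ of shared processes.
We transform the synthesis game in three steps, none of which changes the winner for any pair $(\nS,\nE)$.

\subsection{Standard synthesis game}

We use the asynchronous game of~\cite{BBLS,GL23,GL24}.
A \emph{strategy} $\strat$ maps each finite data word to a System action or to $\varepsilon$.
A data word $\dw$ is \emph{compatible} with $\strat$ if each System action in $\dw$ is the value of $\strat$ on the preceding prefix.
A finite $\dw$ is \emph{fair} if $\strat(\dw)=\varepsilon$.
An infinite $\dw$ is fair if it contains infinitely many System actions, or if $\strat$ returns $\varepsilon$ on all but finitely many of its prefixes.
\emph{System wins} the pair $(\nS,\nE)$ if it has a strategy all of whose compatible and fair data words satisfy $\varphi$.
Otherwise, \emph{Environment wins} this pair.

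A \emph{parameterized synthesis question} is obtained from the statement ``System wins $(\nS,\nE)$'' by quantifying $\nS$ and $\nE$ over $\N$, in either order, each existentially or universally.
The \emph{existential synthesis problem} of~\cite{GL24} is the case of two existential quantifiers and $m=0$.

\subsection{Symmetric game}

As in~\cite{GL24}, we let both players perform private actions in blocks.
Shared actions keep their asynchronous behavior.
The \emph{symmetric game} builds a data word in infinitely many rounds, each made of two turns.
\begin{enumerate}
\item System appends a finite, possibly empty, sequence of its private actions.
It then makes a \emph{proposal}, which is a shared System action or $\varepsilon$.
\item Environment appends the proposal, or a shared action of its own, or nothing.
It then appends a finite, possibly empty, sequence of its private actions.
\end{enumerate}
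A play is \emph{unfair} if infinitely many proposals differ from $\varepsilon$ while the data word has only finitely many System actions.
System wins if the play is unfair or the data word satisfies $\varphi$.
When $m=0$, the players simply alternate blocks and no play is unfair.

\begin{lemma}\label{lem:symmetric}
System wins $(\nS,\nE)$ in the standard game if and only if it does in the symmetric game.
\end{lemma}

\begin{proof}
Let $\strat$ be winning in the standard game.
In the symmetric game, System maintains a data word $\du$ compatible with $\strat$ and a queue of private Environment actions.
The word $\du$ followed by the queue always has the same classes as the actual data word.
Private Environment actions enter the queue, and shared actions are appended to $\du$ at once.
At each turn, System transfers actions one by one from the queue to $\du$, as long as the queue is nonempty and $\strat(\du)=\varepsilon$.
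If $\strat(\du)$ is then a private action, System plays it, appends it to $\du$ and proposes $\varepsilon$.
Otherwise it proposes $\strat(\du)$.
Whenever a System action has been appended to $\du$, the whole queue is transferred after it.

Consider a play that is not unfair.
If it has infinitely many System actions, then the queue is emptied infinitely often and the limit of $\du$ is fair.
Otherwise, from some round on, System plays nothing and proposes $\varepsilon$.
In each such round the queue is emptied and $\strat$ returns $\varepsilon$ on every value taken by $\du$, so the limit of $\du$ is again fair.
In both cases this limit satisfies $\varphi$ and has the same classes as the actual data word.

Conversely, fix a winning strategy in the symmetric game.
In the standard game, System maintains a finite play $\pi$ that follows this strategy and ends with a System turn.
It also keeps a queue of the private System actions of $\pi$ that have not yet been performed.
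Call an Environment turn \emph{idle} if it appends nothing.
If the queue is empty and the last proposal is $\varepsilon$, System first extends $\pi$ by idle turns and its own replies until this is no longer so.
If that would never happen, it leaves $\pi$ unchanged and outputs $\varepsilon$.
In all other cases it outputs the head of the queue, or the last proposal if the queue is empty.
When a private System action is performed, it leaves the queue.
When any other action is performed, $\pi$ is extended by the Environment turn that appends just this action, and by System's reply.

Let $\dw$ be compatible and fair.
If $\dw$ is infinite, then $\pi$ is extended infinitely often.
If $\dw$ is finite, then the last output is $\varepsilon$, and we complete $\pi$ with idle turns and their replies.
Either way we obtain an infinite play.
The head of the queue is output until it is performed, so by fairness every queued action is performed.
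Thus this play has the same classes as $\dw$.
If it has finitely many System actions, then the outputs are eventually $\varepsilon$, and so are the proposals.
The play is therefore not unfair, and $\dw$ satisfies $\varphi$.
\end{proof}

\subsection{Token game on automata}\label{sec:automata}

Take $k$ and $\mathcal A$ from Corollary~\ref{cor:automaton}.
Let $G$ be the disjoint union of two copies of $\mathcal A$, one restricted to $\Sigma_\sys$ and the other to $\Sigma_\env$.
Each private process is a \emph{token} on $G$, which starts on the initial state of its owner's copy.

The shared processes are described by a finite multigraph, the \emph{board}, with vertex set $V=V_\sys\uplus V_\env$.
A vertex of $V_\sys$ is an $m$-tuple of states of $\mathcal A$, and has one outgoing edge for each proposal.
A vertex of $V_\env$ is such a tuple together with a proposal.
It has one outgoing edge for each possible response to the proposal, leading to the updated tuple.
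At a vertex of $V_X$, player $X$ moves each of its tokens along a finite, possibly empty, path and takes an edge of the board.
This is just a redescription of the symmetric game.

A \emph{configuration} $C$ assigns a loop of $G$ to each token.
Its \emph{profile} gives, for each player and each loop, the number up to $k$ of that player's tokens assigned to that loop.
In a play, let $F$ be the set of board edges taken infinitely often, and let $C$ assign to each token the limit of its path.
Then $F$ determines the limits for the shared processes.
Together with the profile of $C$, it also determines whether the play is unfair, since a token moves infinitely often exactly when its limit has an edge.
So the winner is a player $\win(F,C)$ that can be computed from $F$ and the profile of $C$, independently of $(\nS,\nE)$.
We extend this function arbitrarily to all sets $F$ of edges and all profiles.

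We write $C\succ_i^XC'$ if $C'\neq C$, every token $t$ of $X$ satisfies $C'(t)\leq_iC(t)$, and $C'$ agrees with $C$ on the other tokens.
We need two variants of the game, in both of which infinite plays are decided by $\win$.
\begin{itemize}
\item Let $K$ be a configuration consisting of components.
In the \emph{free game} from $K$, each token $t$ starts in $K(t)$ and moves without restriction.
We let $W_X(K)$ be the set of board vertices from which $X$ wins.
\item A \emph{stopping rule} $\rho$ declares each board edge to be \emph{live} or to \emph{stop} in favor of one of the players, who wins as soon as this edge is taken.
In the \emph{confined game} $(\rho,C)$, this rule applies and each token $t$ must remain in the subgraph $C(t)$.
We let $W_X(\rho,C)$ be the set of board vertices from which $X$ wins.
\end{itemize}
These sets do not depend on where the tokens start within their loops.
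Indeed, a player can begin its first turn by bringing its tokens anywhere in their loops, and can pretend that the opponent does likewise; this changes no limit.
It follows that a winning strategy keeps the play inside the winning set, as long as the play has not stopped and the tokens remain in their loops.
A finite path matters only through its endpoint and its set of edges.
All these games are therefore Muller games on finite graphs, and are determined~\cite{BL}.

The next two lemmas compute the winning sets by recursion along $\leq_1$ and $\leq_2$.
For $U\subseteq V$ and $R\subseteq V_\sys$, let $\rho_{U,R}$ be the following rule.
Edges with source in $R$ stop in favor of System.
The other edges with target outside $U$ stop in favor of Environment.
The remaining edges are live.

\begin{lemma}\label{lem:free}
We have $v\in W_\sys(K)$ if and only if there are $U\subseteq V$ and $R\subseteq V_\sys$ such that
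\begin{itemize}
\item[(a)] every $u\in R$ belongs to $W_\sys(K')$ for some $K'$ with $K\succ_1^\sys K'$;
\item[(b)] $U\subseteq W_\sys(K')$ for every $K'$ with $K\succ_1^\env K'$;
\item[(c)] $v\in W_\sys(\rho_{U,R},K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $v\in W_\sys(K)$.
Let $U=W_\sys(K)$, and let $R$ be the largest subset of $V_\sys$ satisfying (a).
Condition (b) holds because System can pretend that Environment begins its first turn by moving from $K$ to $K'$.
For (c), System follows a winning strategy of the free game until the play reaches $R$, where any edge wins.
Before that, the strategy moves no token out of its component, for otherwise the current vertex would be in $R$.
It also keeps the play in $U$.
So it wins the confined game.

Conversely, assume (a)--(c), and let System follow the strategy given by (c) in the free game.
If the play reaches a vertex of $R$, System moves its tokens to the configuration given by (a) and, within the same turn, switches to a winning strategy from there.
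Suppose instead that Environment moves a token out of its component.
The board edge taken in that turn could also have been taken in the confined game, so it does not stop in favor of Environment.
Its target is thus in $U$, and System wins by (b).
If neither event occurs, the play is an infinite play of the confined game, which System wins.
\end{proof}

\begin{lemma}\label{lem:confined}
Let $\rho$ have a nonempty set $F$ of live edges, let $X=\win(F,C)$, and let $Y$ be the other player.
Then $v\in W_X(\rho,C)$ if and only if $v$ belongs to a set $U\subseteq V$ such that
\begin{itemize}
\item[(a)] $U\subseteq W_X(\rho^e,C)$ for every $e\in F$, where $\rho^e$ is $\rho$ with $e$ made to stop, in favor of $X$ if its target is in $U$ and of $Y$ otherwise;
\item[(b)] $U\subseteq W_X(\rho',C')$ for every $C'$ with $C\succ_2^YC'$, where $\rho'$ is $\rho$ with every live edge whose target is outside $U$ made to stop in favor of $Y$.
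\end{itemize}
\end{lemma}

\begin{proof}
The set $U=W_X(\rho,C)$ satisfies (a) and (b).
Indeed, under a winning strategy every live edge that is taken has its target in $U$, and confining the tokens of $Y$ to smaller loops only removes options from $Y$.

Conversely, let $U$ satisfy (a) and (b).
Starting in $U$, player $X$ runs cyclically through the following finite list of tasks.
\begin{itemize}
\item For each $e\in F$: follow a winning strategy for $(\rho^e,C)$ until $e$ is taken.
\item For each $C'$ with $C\succ_2^YC'$: if all tokens are located in $C'$, follow a winning strategy for $(\rho',C')$ until the end of a turn in which $Y$ moves some token $t$ along an edge outside $C'(t)$.
Otherwise skip this task.
\end{itemize}
After each full cycle, $X$ begins its next turn by sending each of its tokens $t$ along a closed path through all edges of $C(t)$.
This does not disturb the current task.

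Each task either lasts forever, or stops the play in favor of $X$, or ends in $U$.
For the first kind, this is the definition of $\rho^e$.
For the second kind, the board edge of the last turn could have been taken without moving any token, so it does not stop in favor of $Y$ under $\rho'$.
The strategy is thus well defined, and $X$ wins all plays that stop or in which some task lasts forever.

In any other play there are infinitely many cycles, each taking at least one turn because $F\neq\emptyset$.
The set of board edges taken infinitely often is then $F$.
Let $C'$ be the configuration of limits.
It agrees with $C$ on the tokens of $X$, thanks to the closed paths.
If $C'\neq C$, then $C\succ_2^YC'$, and the task for $C'$ would last forever once it is started late enough.
Hence $C'=C$, and the winner is $\win(F,C)=X$.
\end{proof}

\subsection{Token game on loops}

Lemmas~\ref{lem:free} and~\ref{lem:confined} use the configuration only by reading its profile and by making it descend.
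All their other parameters range over finite sets that do not depend on $(\nS,\nE)$.
This suggests the following game, in which tokens sit on loops.

\begin{definition}
A \emph{descent game} has a finite set $P$ of \emph{locations} with two partial orders $\leq_1$ and $\leq_2$, initial locations $p_\sys$ and $p_\env$, a threshold $k\geq1$, and a finite graph of \emph{control states} with an initial state.
A configuration maps tokens to locations, and profiles and $\succ_i^X$ are defined as above.
Each control state has an owner $X$ and a \emph{phase} $i\in\{1,2\}$, and is of one of two sorts.
\begin{itemize}
\item In a \emph{choice state}, $X$ selects a successor from a set that depends only on this state and on the current profile.
\item In a \emph{descent state}, $X$ must replace the current configuration $C$ by some $C'$ with $C\succ_i^XC'$.
The control then passes to the unique successor.
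\end{itemize}
No edge leads from phase $2$ to phase $1$, and every cycle contains a descent state.
For the pair $(\nS,\nE)$, each player $X$ starts with $n_X$ tokens on $p_X$.
A player who cannot move loses.
\end{definition}

A token changes location fewer than $|P|$ times in each phase.
Hence player $X$ makes at most $2|P|n_X$ descents, and the game tree is finite for every pair.

\begin{proposition}\label{prop:reduction}
From $\varphi$ and $m$, one can compute a descent game that has the same winner as the standard synthesis game for every pair $(\nS,\nE)$.
\end{proposition}

\begin{proof}
The locations are the loops of $G$, and $p_\sys,p_\env$ are the components of the two initial states.
There is a state $q_v$ of phase $1$ for each $v\in V$, and a state $q_{v,\rho}$ of phase $2$ for each $v\in V$ and each stopping rule $\rho$.
Finitely many intermediate states implement the following moves.

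From $q_v$, System picks $U\subseteq V$ and $R\subseteq V_\sys$.
Environment then has three options.
It may pick $u\in R$, after which System descends along $\leq_1$ and the control goes to $q_u$.
It may pick $u\in U$, descend along $\leq_1$ itself, and go to $q_u$.
Or it may go to $q_{v,\rho_{U,R}}$.

From $q_{v,\rho}$, if $\rho$ has no live edge, the owner of $v$ picks an edge leaving $v$, and the player in whose favor it stops wins.
Otherwise, the player $X$ of Lemma~\ref{lem:confined} is read off the profile and picks a set $U$ containing $v$.
Its opponent $Y$ picks $u\in U$.
Then $Y$ either picks a live edge $e$ and goes to $q_{u,\rho^e}$, or descends along $\leq_2$ and goes to $q_{u,\rho'}$.

In phase $2$ the number of live edges never increases, and it decreases from $\rho$ to $\rho^e$.
So every cycle contains a descent state.
By Lemmas~\ref{lem:free} and~\ref{lem:confined}, determinacy, and induction on the finite game tree, System wins from $(q_{v,\rho},C)$ exactly when $v\in W_\sys(\rho,C)$, and from $(q_v,K)$ exactly when $v\in W_\sys(K)$.
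We start in $q_v$, where $v\in V_\sys$ is the tuple of initial states.
\end{proof}

\section{Quadratic cutoffs for solving the synthesis problem}\label{sec:cutoff}

We can now state our main result.

\begin{theorem}\label{th:main}
Every parameterized synthesis question is decidable, given an $\MSO[\lesssim]$ sentence and a number $m$ of shared processes.
In particular, the existential synthesis problem for $\FO[\lesssim]$ is decidable.
\end{theorem}

It will follow from this description of the winning pairs.

\begin{theorem}\label{th:cutoff}
Given a descent game, and hence given $\varphi$ and $m$, one can compute $c\geq1$ and select one of the following statements so that it holds on the set of pairs with $\nS,\nE\geq c$.
\begin{itemize}
\item[(i)] System wins all pairs.
\item[(ii)] Environment wins all pairs.
\item[(iii)] System wins whenever $\nS\geq c\,\nE^2$, and Environment wins whenever $\nE\geq c\,\nS^2$.
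\end{itemize}
Moreover, for any fixed value in $\N$ of one of the two numbers, one can compute a value of the other from which on the winner is constant.
\end{theorem}

The plan is to give both players infinitely many tokens.
Section~\ref{sec:lift} shows that infinitely many tokens can imitate any large finite number, within a finite state space.
Section~\ref{sec:lower} shows that $O(\ell^2)$ tokens can imitate infinitely many during $\ell$ descents.
Section~\ref{sec:solve} bounds the number of descents that the winner needs.

Fix a descent game, let $N=|P|$, and set
\[k_2=k,\qquad k_1=kN^N,\qquad B=k_1N^N,\qquad M=N^2B.\]
We describe the tokens of a single player by a \emph{distribution} $\alpha:P\to\N\cup\{\omega\}$, and write $\alpha(A)=\sum_{p\in A}\alpha(p)$ for $A\subseteq P$.
The distribution with $n$ tokens on $p$ and none elsewhere is written $n\cdot p$.
An \emph{$\omega$-location} of $\alpha$ is a location where it takes the value $\omega$.
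A distribution is \emph{finite} if it has no $\omega$-location.
It is \emph{abstract} if it has one and all its finite values are at most $M$.

In phase $i$, the symbol $\leq$ stands for $\leq_i$, and $\down p=\{p':p'\leq p\}$.
A \emph{flow} from $\alpha$ to $\alpha'$ is a family of values $f(p,p')\in\N\cup\{\omega\}$, indexed by the pairs with $p'\leq p$, such that
\[\sum_{p'}f(p,p')=\alpha(p)\qquad\text{and}\qquad\sum_pf(p,p')=\alpha'(p').\]
There is a \emph{descent} from $\alpha$ to $\alpha'$ if some flow has $f(p,p')>0$ for a pair with $p'\neq p$.
On finite distributions, these are exactly the descents of the game.
Let $Z(\alpha)$ be the union of the sets $\down p$ over the $\omega$-locations $p$ of $\alpha$.
Every $\omega$-location of $\alpha'$ receives infinitely many tokens from some location, so $Z(\alpha')\subseteq Z(\alpha)$.

A \emph{run} is a sequence of descents of phase $1$ followed by descents of phase $2$.
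Two runs \emph{match} if, step by step, they have the same phase and their distributions agree when counted up to $k$.
A matching run is built \emph{online} if each of its steps depends only on the steps of the given run so far.

\subsection{Infinitely many tokens can imitate finitely many}\label{sec:lift}

\begin{lemma}\label{lem:lift}
Let $p_0\in P$ and $n\geq B$ be finite.
Every run from $n\cdot p_0$ can be matched online by a run of abstract distributions from $\omega\cdot p_0$.
\end{lemma}

\begin{proof}
In phase $i$, call $p$ \emph{crowded} in a finite distribution $D$ if
\[D(p)\geq k_i\qquad\text{and}\qquad D(\down p)\geq k_iN^{|\down p|}.\]
A location with at least $B$ tokens is crowded.
A location crowded in phase $1$ is crowded in phase $2$, since $k_1=k_2N^N$.

If $p$ satisfies the second inequality, then some $p'\leq p$ is crowded.
To see this, take $p'\leq p$ minimal among the locations satisfying that inequality, and let $d=|\down p'|$.
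By minimality,
\[D(p')\ \geq\ D(\down p')-\sum_{p''<p'}D(\down p'')\ \geq\ k_iN^d-(N-1)k_iN^{d-1}\ \geq\ k_i.\]

Let $D$ be the current distribution of the given run and $\alpha$ that of the run under construction.
We maintain that for every $p$, either $\alpha(p)=D(p)$, or $\alpha(p)=\omega$ and $p$ is crowded in $D$.
This holds initially, survives the change of phase, and implies that the runs match.
Given a descent from $D$ to $D'$ with flow $g$, define
\[
\alpha'(p')=\begin{cases}\omega&\text{if $p'\in Z(\alpha)$ and $p'$ is crowded in $D'$,}\\D'(p')&\text{otherwise.}\end{cases}
\]
For $p'\leq p$, let $f(p,p')=\omega$ if $\alpha(p)=\alpha'(p')=\omega$, and $f(p,p')=g(p,p')$ otherwise.

We check that $f$ is a flow.
The sums that should be finite are those of $g$.
Each $\omega$-location of $\alpha'$ lies below one of $\alpha$ by definition.
Conversely, if $\alpha(p)=\omega$, then $D'(\down p)\geq D(\down p)\geq k_iN^{|\down p|}$.
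So some $p'\leq p$ is crowded in $D'$, and $\alpha'(p')=\omega$.
Thus $f$ is a flow, and it gives a descent because $f\geq g$.
The invariant holds for $\alpha'$ and $D'$.

It remains to bound the finite values.
Let
\[\mu(\alpha)=\alpha(P\setminus Z(\alpha))+B\,|Z(\alpha)|.\]
The finite values of $\alpha'$ inside $Z(\alpha)$ are less than $B$.
No token leaves $Z(\alpha)$, so $\alpha'(P\setminus Z(\alpha))\leq\alpha(P\setminus Z(\alpha))$.
It follows that $\mu(\alpha')\leq\mu(\alpha)$, and that all finite values of $\alpha'$ are at most $\mu(\alpha)$.
Initially $\mu\leq NB$, so all finite values in phase $1$ are at most $NB$.
When the order changes, each location contributes at most $NB$ to the new value of $\mu$.
All finite values in phase $2$ are therefore at most $N^2B=M$.
\end{proof}

\subsection{Quadratically many tokens can imitate infinitely many}\label{sec:lower}

Splitting a large pile of tokens at every descent would cost exponentially many tokens.
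Instead, we keep reserves on the maximal $\omega$-locations and split them only when $Z(\alpha)$ shrinks.

\begin{lemma}\label{lem:lower}
Let $p_0\in P$, $\ell\geq1$, and let $n\geq MN^{4N}\ell^2$ be finite.
Every run of abstract distributions from $\omega\cdot p_0$ with at most $\ell$ descents can be matched online by a run from $n\cdot p_0$.
\end{lemma}

\begin{proof}
For $s\geq M$, say that a finite distribution $D$ \emph{$s$-realizes} $\alpha$ if $D(p)\geq s$ on the $\omega$-locations of $\alpha$ and $D(p)=\alpha(p)$ elsewhere.
Then $D$ and $\alpha$ agree up to $k$.

\emph{One descent.}
Suppose that $D$ $M$-realizes $\alpha$ and has at least $N^2s$ tokens on each maximal $\omega$-location, where $s\geq M$.
Let $f$ give a descent from $\alpha$ to an abstract $\alpha'$.
We claim that there is a descent from $D$ to some $D'$ that $s$-realizes $\alpha'$, in which each maximal $\omega$-location of $\alpha$ that remains an $\omega$-location loses at most $N^2s$ tokens.

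First send $Ns$ tokens to each nonmaximal $\omega$-location of $\alpha$ from a maximal one above it.
Each maximal one gives at most $(N-1)Ns$ tokens, so every $\omega$-location now holds at least $Ns$.
Next, for all $p'\leq p$, send from $p$ to $p'$ exactly $s$ tokens if $\alpha(p)=\alpha'(p')=\omega$, and exactly $f(p,p')$ tokens otherwise.
In the latter case $f(p,p')\leq M\leq s$, so enough tokens are available.
Tokens are left over only on $\omega$-locations $p$ of $\alpha$.
They stay on $p$ if $\alpha'(p)=\omega$.
Otherwise they go to an $\omega$-location of $\alpha'$ below $p$, which exists because $f$ is a flow.
By transitivity of $\leq$, the two steps compose into a single flow.
It gives a descent, since at least one token is sent from $p$ to $p'$ whenever $f(p,p')>0$.
Each location $p'$ receives exactly $\alpha'(p')$ tokens if this value is finite, and at least $s$ otherwise.
The loss in the claim is at most $(N-1)Ns+Ns=N^2s$.

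\emph{One phase.}
Let $\lambda=\ell N^{2N}$ and $s\geq M$.
We claim that, starting from a $\lambda s$-realization, one can follow up to $\ell$ descents of one phase through $s$-realizations.
When $j$ descents may remain, we also maintain that each maximal $\omega$-location holds at least $jsN^{2|Z(\alpha)|}$ tokens.
This is true for $j=\ell$.
Consider a descent from $\alpha$ to $\alpha'$ with $j\geq1$, and recall that $Z(\alpha)\neq\emptyset$.
If $Z(\alpha')=Z(\alpha)$, apply the first claim with parameter $s$.
The maximal $\omega$-locations stay the same, and each loses at most $N^2s\leq sN^{2|Z(\alpha)|}$ tokens.
If $Z(\alpha')\subsetneq Z(\alpha)$, apply it with parameter $jsN^{2|Z(\alpha)|-2}$.
Every $\omega$-location of $\alpha'$ then holds at least $jsN^{2|Z(\alpha')|}$ tokens.
In both cases the invariant holds for $j-1$.

\emph{Two phases.}
Since $n\geq\lambda^2M$, we may apply the second claim with $s=\lambda M$ in phase $1$.
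Whenever phase $2$ begins, we may then apply it with $s=M$.
\end{proof}

\subsection{Solving the synthesis problem}\label{sec:solve}

The \emph{abstract arena} has as positions the triples $(q,\alpha_\sys,\alpha_\env)$ made of a control state and two abstract distributions.
It is finite; let $r$ be its number of positions.
Play starts in the initial control state with $\omega\cdot p_\sys$ and $\omega\cdot p_\env$.
Moves are as in the descent game, except that a descent must lead to an abstract distribution.
A player who cannot move still loses, but plays may now be infinite.

For a player $X$ with opponent $Y$, let $\game_X$ be the game on this arena in which $X$ wins an infinite play exactly when $Y$ descends infinitely often.
Informally, $X$ has many more tokens, so $Y$ would run out first.
This is a B\"uchi game on a finite graph.
Its winner is computable and has a memoryless winning strategy~\cite{McN93,Zielonka}.

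\begin{lemma}\label{lem:transfer}
Let $c=MN^{4N}(3rN)^2$, and let $n_X,n_Y\geq c$.
\begin{itemize}
\item[(a)] If $Y$ wins $\game_X$, then $Y$ wins the descent game.
\item[(b)] If $X$ wins $\game_X$ and $n_X\geq c\,n_Y^2$, then $X$ wins the descent game.
\end{itemize}
\end{lemma}

\begin{proof}
The winner of $\game_X$ fixes a memoryless winning strategy.
While playing the descent game, it builds an abstract play that follows this strategy and visits the same control states.
It translates the opponent's descents into abstract ones by Lemma~\ref{lem:lift}, which applies since $c\geq B$.
It translates its own abstract descents into actual ones by Lemma~\ref{lem:lower}.
The two plays have the same profiles, so moves at choice states can be copied in both directions.
As long as Lemma~\ref{lem:lower} applies, the winner can always move.
The actual play is finite, so it then ends with the opponent unable to move.
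It remains to bound the number of descents that the strategy asks for.

In case (a), no position at which $Y$ descends occurs twice in the abstract play.
Otherwise $X$ could repeat the cycle between the two occurrences forever and win $\game_X$.
So $\ell=r$ suffices, and $n_Y\geq c\geq MN^{4N}\ell^2$.

In case (b), no position occurs twice within a stretch that contains no descent of $Y$.
Otherwise $Y$ could repeat that cycle forever and win $\game_X$.
So each such stretch contains at most $r$ descents of $X$.
The descents of $Y$ come from the actual play, so there are at most $2Nn_Y$ of them.
Thus $\ell=3rNn_Y\geq r(2Nn_Y+1)$ suffices, and $n_X\geq c\,n_Y^2=MN^{4N}\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cutoff}]
Solve $\game_\sys$ and $\game_\env$, and apply Lemma~\ref{lem:transfer}.
If System wins $\game_\env$, we get (i).
If Environment wins $\game_\sys$, we get (ii).
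Otherwise each player $X$ wins $\game_X$, and we get (iii).

For the last assertion, fix the number $n_Y$ of tokens of a player $Y$.
These tokens have finitely many distributions, so we can store the current one in the control state.
The descent states of $Y$ become choice states.
None of them lies on a cycle, since a cycle stays in one phase and the stored distribution cannot return to an earlier value within a phase.
We thus obtain a new descent game, in which any tokens given to $Y$ are ignored.
Its winner does not depend on the number of these dummy tokens, so (iii) cannot hold for it.
By the first part, its winner is constant for all $n_X$ above a computable bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let the outer quantifier bind $n_X$ and the inner one bind $n_Y$.
For $n\in\N$, let $A(n)$ be the set of players who win at least one pair with $n_X=n$.
Then $A(n)$ determines the truth of the inner statement at $n$.
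The winner of a single pair is computable by Proposition~\ref{prop:reduction}.
Hence $A(n)$ is computable, by the last assertion of Theorem~\ref{th:cutoff}.

By the same assertion, we can compute $c'\geq c^3$ such that, for each $n_Y<c$, the winner is constant over $n_X\geq c'$.
Let $n\geq c'$.
The contribution to $A(n)$ of the pairs with $n_Y<c$ does not depend on $n$.
The pairs with $n_Y\geq c$ contribute System alone in case (i), and Environment alone in case (ii).
In case (iii) they contribute both players, since $X$ wins for $n_Y=c$ and $Y$ wins for $n_Y=cn^2$.
So $A(n)=A(c')$, and the outer quantifier may be restricted to $n\leq c'$.
\end{proof}

Once a winning pair is known, the set of actions is finite, and a finite-state winning strategy can be computed by~\cite{BL}.
We can also determine the complexity, in terms of the class \textsc{Tower} of~\cite{Schmitz}.

\begin{corollary}
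The existential synthesis problem is \textsc{Tower}-complete, both for $\FO[\lesssim]$ and for $\MSO[\lesssim]$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:automaton} takes time bounded by a tower of exponentials of height linear in the input size.
All later steps take time elementary in $k$ and the size of $\mathcal A$.
For hardness, satisfiability of a first-order sentence $\psi$ over finite words is \textsc{Tower}-hard~\cite{Stockmeyer,Schmitz}.
It reduces to existential synthesis for the sentence ``some System class is finite and satisfies $\psi$''.
\end{proof}

\section{Limits of the cutoffs}\label{sec:limits}

In this section $m=0$, and we play the symmetric game.

\subsection{System may need quadratically many processes}

\begin{proposition}\label{prop:quadratic}
For the sentence $\varphi_{\mathrm{sq}}$ of Example~\ref{ex:main}, System wins if $\nS\geq\nE^2$, and Environment wins if $\nS<\lfloor\nE/2\rfloor^2$.
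\end{proposition}

\begin{proof}
Along any play, the signal and the set of active processes eventually stabilize at their values in the limit.

Suppose that $\nS\geq\nE^2$.
Whenever System sees that the signal has come on, it takes a team of $\nE$ fresh processes, one for each Environment process.
Each member copies the later letters $a,b$ of its partner as $a',b'$.
Whenever System sees that the signal has gone off, it plays $z$ on the whole team.
Each Environment process has exactly one $s$ during at most one interval of time, so at most $\nE$ teams are needed.
If the signal ends up off, no process stays active.
If it ends up on, a member of the last team is active and calm exactly when its partner is calm, and no other process is active.
So System wins.

Now let $n=\lfloor\nE/2\rfloor$ and $\nS<n^2$.
Environment sets aside processes $e_0,\dots,e_{n-1}$ and keeps $n$ others for the signal.
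It plays in stages.
A stage begins with $s$ on a fresh signal process.
As long as fewer than $n$ System processes are active, Environment applies the following rule to each $e_i$ at each turn.
\begin{quote}
Play on $e_i$ if at least $i$ currently active processes have played $a'$ since the last action of $e_i$.
The letter is $a$ if at least $i+1$ currently active processes have acted since the last $a$ of $e_i$, and $b$ otherwise.
\end{quote}
If there is no such last action, we count from the start of the play.
Once $n$ or more System processes are active, Environment plays a second $s$ on the signal process and waits until none is active.
This completes the stage.

Each completed stage deactivates at least $n$ System processes for good.
So one of the first $n$ stages is never completed.
If Environment waits forever in it, then the signal is off and some process is active, so Environment wins.
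Otherwise the signal stays on, and fewer than $n$ processes are active in the limit.
Among them, let $h$ play $a'$ infinitely often and let $h'$ act infinitely often, so that $h\leq h'<n$.
Some active process is calm if and only if $h<h'$.
On the other hand, $e_i$ acts infinitely often if and only if $h\geq i$.
In that case, it plays $a$ infinitely often if and only if $h'\geq i+1$.
So $e_i$ is calm if and only if $h=h'=i$.
Thus some Environment process is calm if and only if $h=h'$, and $\varphi_{\mathrm{sq}}$ fails.
\end{proof}

Hence $\varphi_{\mathrm{sq}}$ falls under case (iii) of Theorem~\ref{th:cutoff}, and $\nE^2$ cannot be replaced there by any function in $o(\nE^2)$.
Neither strategy depends on who starts.
Exchanging the players and negating the sentence thus shows that the bound $\nS^2$ is optimal too.

\subsection{Equal numbers of processes lead to undecidability}

A specification can force System to spend one process for each process that Environment spends~\cite{BBLS,GL24}.
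When both players start with the same number, such a race compares how many processes they have already used.
We let System announce a computation of a counter machine, and let Environment refute any wrong step by a race.
Checking zero tests by comparing two copies of the counters is in the spirit of Jan\v{c}ar~\cite{Jancar}.

\begin{theorem}\label{th:diagonal}
Given a sentence of $\FO^2[\sim]$, it is undecidable whether System wins $(n,n)$ for some $n$.
It is also undecidable whether System wins $(n,n)$ for all $n$.
\end{theorem}

\begin{proof}
Consider a two-counter machine with initial state $q_0$ and transition set $\Delta$.
Each transition increments a counter, decrements a positive counter, or tests a counter for zero.
We may assume that no transition enters $q_0$ or has its source equal to its target.
A \emph{computation} is a sequence of transitions that can be executed from $q_0$ with both counters at zero.
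Consecutive transitions in a computation are distinct.
Some transitions are marked as \emph{final}.
It is undecidable whether the machine \emph{halts}, that is, whether some computation ends with a final transition~\cite{Minsky}.

\emph{Checking a step.}
For a sequence $t_1t_2\dots$ of transitions and $T\subseteq\Delta$, let $\#_j(T)$ be the number of $i\leq j$ with $t_i\in T$.
A \emph{comparison} is a pair $(T,T')$ of subsets of $\Delta$.
It holds at step $j$ if $\#_j(T)\leq\#_{j-1}(T')$.
Let $\mathit{in}_q$ and $\mathit{out}_q$ be the sets of transitions entering and leaving $q$.
Let $\mathit{inc}_i$, $\mathit{dec}_i$ and $\mathit{zero}_i$ be the sets of transitions of each sort on counter $i$.
The \emph{clauses} are the sets
\[
\{(\mathit{out}_q,\mathit{in}_q)\}\ \text{for }q\neq q_0,\qquad
\{(\mathit{dec}_i,\mathit{inc}_i)\},\qquad
\{(\mathit{zero}_i,\mathit{zero}_i),(\mathit{inc}_i,\mathit{dec}_i)\}.
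\]
A clause holds if one of its comparisons does.

Suppose that $t_1\dots t_{j-1}$ is a computation.
For $q\neq q_0$, the difference $\#_{j-1}(\mathit{in}_q)-\#_{j-1}(\mathit{out}_q)$ is $1$ if $q$ is the current state and $0$ otherwise.
The value of counter $i$ is $\#_{j-1}(\mathit{inc}_i)-\#_{j-1}(\mathit{dec}_i)$.
Therefore $t_1\dots t_j$ is a computation if and only if $\#_j(\mathit{out}_{q_0})\leq1$ and all clauses hold at step $j$.

\emph{The specification.}
Each player has its own copy of the letters $\Delta\cup\{\mathsf{close},\mathsf{on},\mathsf{off}\}$.
Environment also has a \emph{challenge} letter for each clause, and System has an \emph{answer} letter for each comparison in a clause.
A process \emph{shows} $t\in\Delta$ if $t$ is the only letter of $\Delta\cup\{\mathsf{close}\}$ in its class.
A player's \emph{display} is the set of transitions shown by its processes.
Its \emph{$T$-light} is on if one of its processes has played $\mathsf{on}$, but neither $\mathsf{off}$ nor any letter of $T$.
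The sentence $\varphi$ is defined by cases.
\begin{itemize}
\item If no challenge letter occurs, $\varphi$ requires three things.
System's display is a singleton $\{t\}$.
At most one System process has played a letter of $\mathit{out}_{q_0}$.
Either $t$ is final or Environment's display differs from $\{t\}$.
\item If exactly one challenge letter $\gamma$ occurs, $\varphi$ requires that exactly one answer letter $(T,T')$ occurs and that it belongs to $\gamma$.
It also requires that System's $T$-light is on if and only if Environment's $T'$-light is on.
\item If two different challenge letters occur, $\varphi$ is true.
\end{itemize}
Repetitions of a letter are ignored throughout.
All this can be written in $\FO^2[\sim]$.
It depends only on the set of letters in each class, so in every play the truth value of $\varphi$ on prefixes stabilizes at its value in the limit.

A process shows at most one transition, during a single interval of time.
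This gives the following fact.
\begin{itemize}
\item[$(*)$] If a player's display equals $\{t_1\},\dots,\{t_j\}$ at successive moments, with $t_i\neq t_{i+1}$ for all $i<j$, then $j$ distinct processes of that player have played $t_1,\dots,t_j$ respectively.
\end{itemize}
Likewise, each process keeps a given light on during at most one interval of time.

\emph{If the machine halts.}
Let $t_1\dots t_L$ be a computation with $t_L$ final, and let $n\geq L$.
System starts by playing $t_1$.
While there is no challenge, it proceeds as follows.
If both displays are $\{t_j\}$, where $t_j$ is its latest step and $j<L$, it closes its current process and plays $t_{j+1}$ on a fresh one.
Otherwise it waits.
If no challenge ever occurs, $\varphi$ holds in the limit.

Suppose that System sees a challenge $\gamma$ when its latest step is $t_j$.
We may assume that no other challenge letter is ever played.
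System answers with a comparison $(T,T')\in\gamma$ that holds at step $j$.
Exactly $n-\#_j(T)$ of its processes have no letter of $T$.
By $(*)$, at most $n-\#_{j-1}(T')\leq n-\#_j(T)$ Environment processes have no letter of $T'$.
The latter count bounds the number of separate periods during which Environment's $T'$-light can be on from now on.
So System can copy this light forever, spending one process per period, and wins.

\emph{If the machine does not halt.}
Let $n$ be arbitrary.
Until it challenges, Environment maintains that it has shown the steps of a computation $t_1\dots t_{j-1}$, using one process for each and closing all but the last.
Initially $j=1$.
At its turn, it waits if the current data word falsifies $\varphi$.
Otherwise System's display is a singleton, which we call $\{t_j\}$.
If $j>1$, then $t_j\neq t_{j-1}$, because $t_{j-1}$ is not final.
By $(*)$ applied to System, we have $j\leq n$ and $\#_j(\mathit{out}_{q_0})\leq1$.
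If $t_1\dots t_j$ is a computation, Environment closes its current process, if any, and plays $t_j$ on a fresh one.
This happens at most $n$ times.
So if Environment never challenges, it eventually waits forever and $\varphi$ fails in the limit.

If $t_1\dots t_j$ is not a computation, some clause $\gamma$ fails at step $j$, and Environment plays the challenge $\gamma$.
System loses unless it plays a single answer letter $(T,T')\in\gamma$, and then $\#_j(T)>\#_{j-1}(T')$.
By $(*)$, System's $T$-light can be on during at most $d=n-\#_j(T)$ further periods.
Environment has $n-\#_{j-1}(T')\geq d+1$ processes with no letter of $T'$.
So at every turn it can set its $T'$-light opposite to System's $T$-light, and $\varphi$ fails in the limit.

Thus System wins some pair $(n,n)$ if and only if the machine halts.
Neither strategy depends on who starts.
After exchanging the players and negating $\varphi$, System wins all pairs $(n,n)$ if and only if the machine does not halt.
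\end{proof}

In particular, no algorithm can produce a Presburger definition of the set of winning pairs, even for $\FO^2[\sim]$.

\section{Conclusion}\label{sec:conclusion}

Parameterized synthesis is decidable for $\FO[\lesssim]$, as Grange and Lehaut conjectured.
It remains so for $\MSO[\lesssim]$, with a given number of shared processes, and under any quantification of the two parameters.
The type of a process may change infinitely often in these logics, but the game can still be decided by finitely many descents: first through the components of an automaton, then through the loops inside them.
Each of these two phases contributes one linear factor to the cutoff, and Proposition~\ref{prop:quadratic} shows that both factors are needed.

Three natural extensions are undecidable: adding the order between processes~\cite{GL23}, sharing unboundedly many processes~\cite{BBLS}, and requiring $\nS=\nE$.
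One question we leave open is the exact complexity of synthesis when the properties of classes are given by deterministic automata, where our algorithm is elementary.

\end{document}
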